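# Population equilibration in multi-well ultracold atomic systems of arbitrary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bose-Hubbard systems equilibrate for any number $M$ of wells in any connected arrangement, for all but countably many interaction strengths and almost all initial Fock and coherent states. With $N$ atoms in the mean-field scaling, the mean-square temporal fluctuation of the single-particle density matrix, averaged over initial states, is $O(N^{-2/5}\ln^2N)$ for Fock states and $O(N^{-1/2}\ln N)$ for coherent states. We assume no disorder and nothing about integrability or chaos. The main step is a bound on the degeneracy of energy gaps, which general equilibration theorems take as a hypothesis. We show that this degeneracy is bounded independently of $N$ once a fraction $O(1/N)$ of the levels is set aside. It follows that almost every condensate spends almost all of its time fragmented, with a steady positive pseudoentropy.

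## I. Introduction

Why isolated quantum systems settle to steady values is a central question of statistical mechanics [1], and experiments with cold atoms show that the outcome need not be thermal [2]. Condensates in a few tunnel-coupled wells are among the simplest interacting test cases. Chianca and Olsen [3] integrated the truncated Wigner equations for two, three and four wells, and found at least a temporary equilibrium in each, with classical integrability a poor guide. Their method could not reach arbitrarily long times. Semiclassical formulae for collapses and revivals have since been obtained for two wells [4,5], and chaos in three wells has been mapped numerically [6].

The general theory of equilibration [7,8] requires that the energy gaps be non-degenerate or, in the form due to Short and Farrelly [9], that no gap be very degenerate. For interacting systems without disorder this is hard to verify. It is assumed in Ref. [10], and was posed as a conjecture for generic translation-invariant spin chains by Huang and Harrow [11], following work on simple spectra in Ref. [12]. Recent results bound the one-particle gap degeneracy of periodic lattices [13], or remove resonances by adding a purpose-built perturbation [14]. We know of no such bound in the literature for the Bose-Hubbard model with an arbitrary fixed tunnelling matrix, where only the interaction strength can be varied.

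In this work we prove one, and use it to extend the numerical finding of Ref. [3] to a theorem for the exact dynamics, over infinite time, in every connected geometry. Symmetric arrangements are included, as are the regular, chaotic and self-trapped regimes.

We continue the strong-interaction perturbation series to complex occupation numbers and study its poles. This resembles the analytic continuation of energy bands by Kohn and by Knörrer and Trubowitz [15]. Galois conjugation then deals with the tunnelling splittings, which no fixed order of the series can see. The passage from algebraic identities to generic couplings is as in Refs. [11,12], the step from gaps to fluctuations is that of Ref. [9], and one short-time estimate uses the counting method of Pickl [16].

## II. Physical model, Hamiltonian and equations of motion

We take $M\ge2$ wells with one mode each and set $\hbar=1$. The Hamiltonian is

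$$
\hat H=\sum_{i,j}h_{ij}\hat a_i^\dagger\hat a_j+\chi\sum_i\hat a_i^\dagger\hat a_i^\dagger\hat a_i\hat a_i ,\tag{1}
$$

with $h$ a fixed Hermitian matrix and $\chi$ real. Wells $i\ne j$ are joined by an *edge* if $h_{ij}\neq0$. Our only assumption on $h$ is that this graph is connected. The systems of Ref. [3] have $h_{ij}=-J$ on the edges of a segment, a triangle or a square.

The $N$-atom space has dimension $D=\binom{N+M-1}{M-1}$. We consider three families of initial states:

- Fock states $|n_1,\dots,n_M\rangle$;
- condensates $|\phi^{\otimes N}\rangle$, where $\phi\in\mathbb C^M$ is a unit vector;
- products of Glauber coherent states with amplitudes $\sqrt N\phi_i$.

Averages over initial states, written $\mathbb E$, are uniform over the $D$ Fock states or over the unit sphere of $\phi$.

With $g=\chi N$, the Gross-Pitaevskii equations and their energy are

$$
i\dot\phi_i=(h\phi)_i+2g|\phi_i|^2\phi_i,\qquad 
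\mathcal E(\phi)=\langle\phi|h|\phi\rangle+g\sum_i|\phi_i|^4 .\tag{2}
$$

For $\chi\ne0$ we also write

$$
\hat H=\chi\,(Q+xT-N),\qquad x=1/\chi,\quad Q=\sum_i\hat n_i^2,\quad T=\sum_{i,j}h_{ij}\hat a_i^\dagger\hat a_j .\tag{3}
$$

The letter $C$ denotes constants that may change from line to line. They depend only on $h$ and, in Sec. IV, on an upper bound for $|g|$.

## III. Energy gaps and resonances

**Theorem 1.** *For every $N\ge1$ there is a finite set $X_N\subset\mathbb R$, containing $0$, with the following property. If $\chi\notin X_N$, one can discard eigenspaces of $\hat H$ of total dimension at most $CN^{M-2}$ so that each $\omega\neq0$ is the difference of at most $C$ ordered pairs of the remaining distinct eigenvalues. If the entries of $h$ are algebraic numbers, so are the elements of $X_N$.*

For the systems of Ref. [3], any transcendental $\chi/J$ is therefore allowed for all $N$ at once. We expand about $x=0$ only to compare algebraic functions of $x$. The conclusion is not perturbative.

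### A. Complex occupation numbers

Let $\Lambda=\{\ell\in\mathbb Z^M:\sum_i\ell_i=0\}$ and $q(y)=\sum_iy_i^2$. For an edge $ij$ we call $e_i-e_j$ an *edge vector*. For indeterminates $y=(y_1,\dots,y_M)$, define operators on basis vectors $|\ell\rangle$, $\ell\in\Lambda$, by

$$
Q_y|\ell\rangle=q(y+\ell)|\ell\rangle,\qquad 
T_y|\ell\rangle=\sum_{i,j}h_{ij}(y_j+\ell_j)\,|\ell+e_i-e_j\rangle .\tag{4}
$$

When $y=n$ is a list of occupation numbers, the vectors with $n+\ell\geq0$ span an invariant subspace. On it, Eq. (4) gives $Q$ and $T$ in the monomial basis $z^{n+\ell}$, where $\hat a_i^\dagger\hat a_j=z_i\partial/\partial z_j$.

Rayleigh-Schrödinger theory for $Q_y+xT_y$, starting from $v_0=|0\rangle$, gives a formal eigenvalue $E(y)=\sum_kf_k(y)x^k$ and eigenvector $\sum_kv_kx^k$. Here $f_0=q(y)$, and for $k\ge1$,

$$
\langle0|v_k\rangle=0,\quad f_k=\langle0|T_y|v_{k-1}\rangle,\quad 
(Q_y-f_0)v_k=-T_yv_{k-1}+\sum_{m=1}^kf_mv_{k-m}.\tag{5}
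$$

The eigenvalue starting from $|\ell\rangle$ is $E(y+\ell)$. The coefficients of order $k$ are rational in $y$. Their denominators are products of

$$
\delta_\ell(y)=q(y+\ell)-q(y)=2\ell\cdot y+|\ell|^2,\tag{6}
$$

with $\ell\neq0$ reachable from $0$ in at most $k$ hops.

Distinct $\ell\ne0$ give distinct hyperplanes $\delta_\ell=0$, since $\delta_{\ell'}=\lambda\delta_\ell$ forces $\ell'=\lambda\ell$ and $\lambda^2=\lambda$. Let $R_\ell$ be the ring of rational functions of $y$ with no pole along $\delta_\ell=0$.

**Lemma 1.** *For $\ell\ne0$, the sum and product of $E(y)$ and $E(y+\ell)$ lie in $R_\ell[[x]]$. If $\ell=ru$, with $u$ an edge vector and $r$ a positive integer, then $E(y)\notin R_\ell[[x]]$.*

*Proof.* For $\ell'\neq0,\ell$, both $\delta_{\ell'}$ and $\delta_{\ell'}-\delta_\ell$ are units of $R_\ell$. These are the only denominators in degenerate perturbation theory [17] on the span of $|0\rangle$ and $|\ell\rangle$. The effective $2\times2$ Hamiltonian $B$ therefore has entries in $R_\ell[[x]]$. Its eigenvalues are $E(y)$ and $E(y+\ell)$, which proves the first statement.

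Now let $\ell=r(e_i-e_j)$. The unique shortest path between $0$ and $\ell$ consists of $r$ hops along the edge $ij$. Hence $B_{0\ell}B_{\ell0}$ starts at order $x^{2r}$, with coefficient

$$
|h_{ij}|^{2r}\prod_{a=0}^{r-1}(y_j-a)(y_i+a+1)
$$

divided by a unit of $R_\ell$. This coefficient is itself a unit, because $\delta_\ell=2r(y_i-y_j+r)$.

We have $(E(y)-B_{00})(E(y)-B_{\ell\ell})=B_{0\ell}B_{\ell0}$, and the second factor on the left has constant term $-\delta_\ell$. If $E(y)$ lay in $R_\ell[[x]]$, the lowest coefficient on the left would be divisible by $\delta_\ell$, a contradiction. ∎

### B. A nonzero gap cannot stay constant

In the next two lemmas, $F$ is a finitely generated field over $\mathbb C$ and $y,y'\in F^M$. The components of $y$ are algebraically independent over $\mathbb C$, and so are those of $y'$, but there may be relations between the two vectors. We set

$$
c=E(y)-E(y')\in F[[x]].
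$$

The elementary algebraic geometry that we use can be found in Ref. [18].

**Lemma 2.** *Let $F_0\subset F$ be a subfield containing $\mathbb C$ and the coefficients of $c$. Suppose that $u$ is an edge vector with $u\cdot y$ transcendental over $F_0$. Then there is $u'\in\mathbb Q^M$, with zero sum, such that for an indeterminate $s$,*

$$
E(y+su)-E(y'+su')=c.\tag{7}
$$

*Proof.* The subfield $F_0$ is also finitely generated. Choose smooth affine varieties $Z$ and $W$ with function fields $F$ and $F_0$, and a morphism $Z\to W$ giving the inclusion. After shrinking $Z$, the maps $y,y':Z\to\mathbb C^M$ are regular and are submersions.

The map $Z\to W\times\mathbb C$ with second component $u\cdot y$ has dense image, so its image contains a nonempty Zariski open set. For all but finitely many positive integers $r$, the hypersurface $u\cdot y=-r$ thus has an irreducible component $Y$ with dense image in $W$. Let $\mathcal O\subset F$ be the ring of functions with no pole along $Y$. It is a discrete valuation ring containing $F_0$, so $c\in\mathcal O[[x]]$.

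Since $y$ and $y'$ are submersions, each maps $Y$ to a set of dimension at least $M-1$. Put $\ell=ru$. Then $y(Y)$ is dense in the hyperplane $\delta_\ell=0$, so $\mathcal O\cap\mathbb C(y)=R_\ell$. By Lemma 1, $E(y)\notin\mathcal O[[x]]$, and hence $E(y')\notin\mathcal O[[x]]$. Some $\delta_{\ell'}(y')$ must therefore vanish on $Y$. By the dimension bound, $y'(Y)$ is dense in that hyperplane, and $\mathcal O\cap\mathbb C(y')=R_{\ell'}$.

By Lemma 1, the two monic polynomials

$$
\big(\lambda-E(y)\big)\big(\lambda-E(y+\ell)\big),\qquad
\big(\lambda-c-E(y')\big)\big(\lambda-c-E(y'+\ell')\big)
$$

have coefficients in $\mathcal O[[x]]$. They share the root $E(y)$. If they differed, subtraction would show that $E(y)$ lies in the fraction field of $\mathcal O[[x]]$. But $E(y)$ is integral over $\mathcal O[[x]]$, which is a unique factorisation domain and so integrally closed. This would give $E(y)\in\mathcal O[[x]]$, which is false. The polynomials are therefore equal, and

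$$
E(y+ru)-E(y'+\ell')=c.\tag{8}
$$

At order $x^0$ this reads $2r\,u\cdot y+2r^2=2\ell'\cdot y'+|\ell'|^2$. Thus $(\ell'/r)\cdot y'-u\cdot y$ is a complex number for each admissible $r$. By the independence of the $y'_i$, the vector $u'=\ell'/r$ does not depend on $r$. Each coefficient in Eq. (7) is then an identity between rational functions of $s$ that holds at infinitely many integers, and so holds identically. ∎

**Lemma 3.** *Suppose that $F=\mathbb C(y,y')$, that $\sum_iy_i=\sum_iy_i'=\mathcal N$, and that $c\neq0$. Then $F$ is algebraic over the field $F_0$ generated over $\mathbb C$ by $\mathcal N$ and the coefficients of $c$.*

*Proof.* Suppose not. Since the graph is connected, $u_1\cdot y$ or $u_1\cdot y'$ is transcendental over $F_0$ for some edge vector $u_1$. By symmetry we may assume the former. Extend $u_1$ to the edge vectors $u_1,\dots,u_{M-1}$ of a spanning tree, ordered so that each later edge meets an earlier one.

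Apply Lemma 2 to these edges in turn, adjoining a new indeterminate $s_a$ to $F$ each time. At step $b>1$ its hypothesis holds, because $u_b\cdot(y+\sum_{a<b}s_au_a)$ contains some $s_a$ with a nonzero coefficient. We obtain

$$
E\Big(y+\sum_as_au_a\Big)-E\Big(y'+\sum_as_au_a'\Big)=c.\tag{9}
$$

The terms linear and quadratic in $s$ at order $x^0$ give

$$
u_a\cdot y=u'_a\cdot y',\qquad u_a\cdot u_b=u'_a\cdot u'_b .
$$

In particular the $u_a'$, like the $u_a$, form a basis of the vectors with zero sum.

Choose $s_a\in F$ so that the first argument in Eq. (9) is $y_*=(\mathcal N/M)(1,\dots,1)$. By the last display, the second argument is orthogonal to every $u_b'$. Its sum is $\mathcal N$, so it too equals $y_*$. The substitution is legitimate because $\delta_\ell(y_*)=|\ell|^2\ne0$. It gives $c=0$, a contradiction. ∎

**Lemma 4.** *There are an integer $K\ge1$, a constant $C$ and a nonzero polynomial $\Phi(y)$, divisible by every $\delta_\ell$ arising in Eq. (5) up to order $K$, with the following property. For every $N$ and every series $\omega(x)\not\equiv0\pmod{x^2}$, at most $C$ pairs $y,y'\in\mathbb C^M$ satisfy*

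$$
\sum_iy_i=\sum_iy'_i=N,\quad \Phi(y)\Phi(y')\neq0,\quad E(y)-E(y')\equiv\omega\pmod{x^{K+1}}.\tag{10}
$$

*Proof.* We prove the statement for pairs in any irreducible subvariety $Z$ of the space $\sum_iy_i=\sum_iy'_i$, by induction on $\dim Z$. Increasing $K$ or multiplying $\Phi$ by further factors only restricts Eq. (10). The statement therefore passes to finite unions, and the divisibility condition can always be met.

If one of the two projections of $Z$ is not dense, choose $\Phi$ vanishing on it. There are then no solutions. This case includes $\dim Z=0$.

Otherwise Lemma 3 applies to the function field $F$ of $Z$. If $c=0$, there are no solutions because $\omega\not\equiv0\pmod{x^2}$. If $c\ne0$, then $F$ is a finite extension of $F_0$, and $F_0$ is generated by $\mathcal N$ and finitely many coefficients $c_0,\dots,c_K$. The map $(\mathcal N,c_0,\dots,c_K)$ thus has fibres of bounded cardinality on a dense open subset of $Z$. The complement is a finite union of varieties of lower dimension, to which the induction applies. ∎

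### C. Proof of Theorem 1

Fix $N$, and call a list of occupation numbers $n$ *good* if $\Phi(n)\neq0$. For all but finitely many $N$, the polynomial $\Phi$ does not vanish identically on $\sum_iy_i=N$. At most $(N+1)^{M-2}\deg\Phi$ lists then fail to be good. The remaining values of $N$ are absorbed into $C$.

By Rellich's theorem [19], $Q+xT$ has eigenvalues $E_1(x),\dots,E_D(x)$ and orthonormal eigenvectors $w_a(x)$ that are analytic for real $x$. We first match good lists to these eigenvalues.

Let $P(x)$ be a polynomial of degree at most $K$, and let $n$ be good with $E(n)\equiv P\pmod{x^{K+1}}$. Truncating Eq. (5) gives a physical vector $v(x)=|n\rangle+O(x)$ with $(Q+xT-P)v=O(x^{K+1})$. Hence

$$
(E_a-P)\langle w_a|v\rangle=O(x^{K+1}),
$$

so $|n\rangle$ lies in the span of those $w_a(0)$ for which $E_a\equiv P\pmod{x^{K+1}}$. There are consequently at least as many such indices $a$ as such lists $n$. We can therefore assign distinct indices $a(n)$ to the good lists, with $E_{a(n)}\equiv E(n)\pmod{x^{K+1}}$. Call an eigenvalue function *regular* if it equals some $E_{a(n)}$. The irregular functions have total multiplicity at most $CN^{M-2}$.

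Lemma 4 says nothing about gaps that vanish to high order at $x=0$, such as the splittings between lists related by a symmetry of the wells. We reach these by conjugation.

The $E_a$ generate the splitting field of $\det(\lambda-Q-xT)$ over $\mathbb C(x)$. Its Galois group $G$ permutes the distinct eigenvalue functions and preserves their multiplicities. Discard every orbit in which more than one eighth of the members are irregular. This removes total multiplicity at most $8CN^{M-2}$.

Let $\omega(x)$ be a nonzero function that is the difference of $m$ ordered pairs of distinct retained functions. The product $\prod_{\sigma\in G}\sigma\omega$ lies in $\mathbb C(x)$ and is integral over $\mathbb C[x]$, so it is a nonzero polynomial. Each factor is a difference of eigenvalues and grows at most linearly in $|x|$, so the degree is at most $|G|$. The orders of vanishing of the factors at $x=0$ therefore sum to at most $|G|$. It follows that

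$$
\sigma\omega\not\equiv0\pmod{x^2}\quad\text{for at least half of the }\sigma\in G.\tag{11}
$$

For uniformly random $\sigma$, the image of a retained function is uniform on its orbit. The expected number of our $m$ pairs whose image has an irregular member is thus at most $m/4$. Hence some $\sigma$ satisfying Eq. (11) sends at least $m/2$ of them to pairs of regular functions. These give at least $m/2$ distinct solutions of Eq. (10) with gap $\sigma\omega$. Lemma 4 now bounds $m$ independently of $N$.

It remains to pass from functions to their values. Consider the combinations $E_a-E_b-E_{a'}+E_{b'}$ that are not identically zero. Their product is, up to sign, the lowest nonzero coefficient in $\lambda$ of

$$
\prod_{a,b,a',b'}\big(\lambda-E_a+E_b+E_{a'}-E_{b'}\big).
$$

This expression is symmetric in the eigenvalues. The product is therefore a nonzero polynomial in $x$, with algebraic coefficients if the entries of $h$ are algebraic. Let $X_N$ consist of $0$ and the reciprocals of its nonzero real roots. For $\chi\notin X_N$, two eigenvalues or two gaps coincide only if they coincide as functions. This proves Theorem 1. ∎

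## IV. Relaxation

Following Ref. [3], we use the single-particle density matrix and its pseudoentropy,

$$
\rho_{ij}(t)=\frac{\langle\hat a_j^\dagger\hat a_i\rangle_t}{\langle\hat N\rangle},\qquad \xi(\rho)=-\mathrm{Tr}\,\rho\ln\rho .
$$

An overbar denotes the infinite-time average. The departure from equilibrium is measured by

$$
\Delta=\overline{\mathrm{Tr}\,[\rho(t)-\bar\rho]^2}.
$$

**Theorem 2.** *Fix $g_0>0$, and let $N\geq2$, $|\chi|N\le g_0$ and $\chi\notin X_N$. Then*

$$
\mathbb E\,\Delta\le CN^{-2/5}\ln^2N\quad\text{for Fock states},\tag{12}
$$

$$
\mathbb E\,\Delta\le CN^{-1/2}\ln N\quad\text{for condensates}.\tag{13}
$$

*The bound (13) also holds for Glauber states of mean atom number $N$, provided that $\chi$ lies outside the countable set $\bigcup_{N'}X_{N'}$.*

*Proof.* Let $p_E$ be the probability of the energy $E$ in the initial state $\psi$, and $w$ the total probability of the discarded levels. Let $A$ be an operator with $\|A\|\le1$. Replacing $\psi$ by its retained part $\sum_E\sqrt{p_E}\,|E\rangle$ changes $\langle A\rangle_t$ by at most $2\sqrt w$. For the retained part, as in Ref. [9], the temporal variance is

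$$
\sum_{\omega\ne0}\Big|\sum_{E-E'=\omega}\sqrt{p_Ep_{E'}}\,\langle E|A|E'\rangle\Big|^2
\le C\sum_{E,E'}p_Ep_{E'}|\langle E|A|E'\rangle|^2\le C\sum_Ep_E^2 .
$$

The first step uses Theorem 1 and the Cauchy-Schwarz inequality, and the second uses $2p_Ep_{E'}\le p_E^2+p_{E'}^2$. Taking $A=\hat a_j^\dagger\hat a_i/N$ gives

$$
\Delta\le C\Big(w+\sum_Ep_E^2\Big).\tag{14}
$$

For both Fock states and condensates, $\mathbb E\,|\psi\rangle\langle\psi|$ is the identity divided by $D$. Hence $\mathbb E\,w\le C/N$.

To bound the other term, let $S(t)=\langle\psi|e^{-i\hat Ht}|\psi\rangle$. The triangular function has a nonnegative Fourier transform, so for any $\tau>0$,

$$
\sum_Ep_E^2\le\frac1\tau\int_{-\tau}^{\tau}\Big(1-\frac{|t|}\tau\Big)|S(t)|^2dt\le\frac2\tau\int_0^\tau|S(t)|^2dt .\tag{15}
$$

*Fock states.* Let $\eta=\min_in_i/N>0$, and identify the normalised state $|n+\ell\rangle$ with the site $\ell\in\Lambda$. Subtract $\langle n|\hat H|n\rangle$ from $\hat H$. Extend $\hat H$ to all of $\Lambda$ by clipping the occupation numbers under its square roots to $[0,N+1]$ and setting the diagonal elements of unphysical sites to zero. The physical subspace remains invariant.

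Compare this operator with the translation-invariant operator $\hat H_0$ whose Fourier symbol is

$$
V(\theta)=\sum_{i\ne j}h_{ij}\sqrt{n_in_j}\,e^{i(\theta_i-\theta_j)} .
$$

We have $|\sqrt a-\sqrt b|\le|a-b|/\sqrt b$ and $|\chi|N\le g_0$. The matrix elements of $\hat H-\hat H_0$ at $\ell$ are therefore at most $C\eta^{-1/2}(1+|\ell|)$. Under $\hat H_0$, the root-mean-square value of $|\ell|$ is at most $CNt$, since $|\nabla V|\le CN$. Duhamel's formula gives

$$
\Big|S(t)-\int e^{-itV(\theta)}\frac{d\theta}{(2\pi)^M}\Big|\le C\eta^{-1/2}(t+Nt^2).
$$

The integral over $\theta_1$ has modulus $|J_0(2t|\zeta|)|\le(2t|\zeta|)^{-1/2}$, where $J_0$ is the Bessel function and $\zeta=\sum_{j\ne1}h_{1j}\sqrt{n_1n_j}e^{-i\theta_j}$. If $j$ is a neighbour of well 1, then $|\zeta|\ge|h_{1j}|\,\eta N|\sin(\theta_j-\theta_0)|$ for some $\theta_0$ independent of $\theta_j$. The full integral is thus at most $\min\{1,C(\eta Nt)^{-1/2}\}$ in modulus.

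With $\tau=N^{-3/5}$, Eq. (15) yields

$$
\sum_Ep_E^2\le C\eta^{-1}N^{-2/5}\ln N .
$$

The fraction of Fock states with $\eta\le\epsilon$ is at most $C(\epsilon+1/N)$. Averaging, and using also $\sum_Ep_E^2\le1$, gives Eq. (12).

*Condensates.* Let $\phi(t)$ solve Eq. (2), let $\Pi_t$ be its projector, and let $\hat n_\perp(t)$ count the atoms orthogonal to it. Up to a scalar, $\hat H$ is the second-quantised generator of Eq. (2) plus $\chi\sum_i\hat d_i^{\,2}$, where $\hat d_i=\hat n_i-N|\phi_i(t)|^2$. Therefore

$$
\frac{d}{dt}\langle\hat n_\perp\rangle=i\chi\sum_i\big\langle\hat d_i[\hat d_i,\hat n_\perp]+[\hat d_i,\hat n_\perp]\hat d_i\big\rangle .
$$

Both $\hat d_i$ and $[\hat d_i,\hat n_\perp]$ are one-body operators with vanishing matrix element between $\phi(t)$ and itself. Each of their terms thus creates or annihilates an atom orthogonal to $\phi(t)$. Acting on the evolved state, each operator consequently gives a vector of squared norm at most $CN\langle\hat n_\perp+1\rangle$. Gronwall's inequality gives $\langle\hat n_\perp\rangle\le C$ for $0\le t\le1$, as in Ref. [16].

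In the initial state, $\hat n_\perp(t)$ is binomially distributed with parameters $N$ and $\|\Pi_t-\Pi_0\|^2$. The Cauchy-Schwarz inequality then gives

$$
|S(t)|^2\le\langle\psi|(1+\hat n_\perp(t))^{-1}|\psi\rangle\,\langle1+\hat n_\perp(t)\rangle_t\le\frac{C}{N\|\Pi_t-\Pi_0\|^2}.
$$

The projector obeys an autonomous Lipschitz equation, so $\|\dot\Pi_t-\dot\Pi_0\|\le(e^{Ct}-1)\|\dot\Pi_0\|$. For $t$ up to some fixed $\tau\le1$ we thus have $\|\Pi_t-\Pi_0\|\ge|\kappa|t/2$, where

$$
\kappa=(\dot\Pi_0)_{11}=2\,\mathrm{Im}\,[\phi_1^*(h\phi)_1]
$$

is the initial current into well 1. Equation (15) gives $\sum_Ep_E^2\le C/(|\kappa|\sqrt N)$.

The current is a Hermitian form in $\phi$ with exactly two nonzero eigenvalues, $\pm(\sum_{j\neq1}|h_{1j}|^2)^{1/2}$. For random $\phi$ it therefore has a bounded probability density. Averaging $\min\{1,C/(|\kappa|\sqrt N)\}$ gives Eq. (13).

*Glauber states.* Here $\rho(t)$ is the average of the matrices for the condensates $|\phi^{\otimes N'}\rangle$, with $N'-1$ Poisson distributed with mean $N$. By convexity, $\Delta$ is at most the corresponding average of their fluctuations. Values of $N'$ outside $[N/2,2N]$ have exponentially small total weight, and Eq. (13) applies to the rest with $2g_0$ in place of $g_0$. ∎

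By Markov's inequality, for all but a vanishing fraction of initial states, $\rho(t)$ is close to $\bar\rho$ for all but a vanishing fraction of times. The same then holds for the populations and, by continuity, for the pseudoentropy. The proof applies unchanged to any bounded observable at fixed $N$.

The conclusion also holds for any distribution of initial states with bounded density relative to the uniform one. In particular, it covers every prescribed pattern of fractional populations, including those of Ref. [3], when the state is drawn uniformly from within a fixed tolerance of that pattern, however small.

We can also show that a typical condensate does not equilibrate to a condensate.

**Corollary.** *Let $\chi_N\notin X_N$ with $N\chi_N\to g$. For almost every $\phi$, the initial states $|\phi^{\otimes N}\rangle$ satisfy $\liminf_{N}\xi(\bar\rho)>0$. For random $\phi$, with probability tending to one, $\xi(\rho(t))=\xi(\bar\rho)+o(1)$ for all but a fraction $o(1)$ of times.*

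*Proof.* The second statement follows from Theorem 2. For the first, suppose that $\bar\rho\to|\phi'\rangle\langle\phi'|$ along a subsequence. The two-particle density matrix of the time-averaged state then converges to the projector on $\phi'\otimes\phi'$.

That state commutes with $\hat H$, so $\langle[\hat H,\hat a_j^\dagger\hat a_i]\rangle=0$. Dividing by $N$ and taking the limit shows that $\phi'$ is a stationary state of Eq. (2), that is, a critical point of $\mathcal E$ on the unit sphere. Energy conservation gives $\mathcal E(\phi)=\mathcal E(\phi')$.

A polynomial on the sphere has finitely many critical values [20]. Since $\mathcal E$ is not constant, the corresponding level sets have measure zero. ∎

Arbitrarily accurate revivals must occur, by the quantum recurrence theorem [21]. The corollary shows that, for typical condensates, they occupy a vanishing fraction of the time.

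The equilibrium pseudoentropy need not be the maximum $\ln M$. Consider the triangle of Ref. [3], with $\chi=J/600$ and in-phase coherent states of mean number $150$ in two wells. The energy per atom is $-0.75J$. Since $\sum_i\hat n_i^2\ge\hat N^2/3$, the interaction energy per atom always exceeds $0.165J$. The tunnelling energy per atom is $-J(3\nu-1)$, where $\nu$ is the fraction of atoms in the uniform mode. Hence $\nu>0.638$, and at every time

$$
\xi\le-\nu\ln\nu-(1-\nu)\ln\frac{1-\nu}{2}<0.91<\ln3 .
$$

The deficit observed in Ref. [3] for this state is therefore permanent.

## V. Conclusions and Discussion

We have shown that equilibration, seen numerically over medium times in three small systems, holds over infinite time for almost all Fock and coherent states in every connected Bose-Hubbard system with many atoms. The proof never asks whether the classical motion is integrable, which supports the observation of Ref. [3] that integrability does not decide the matter. What is needed is an interaction strength outside a countable set. Some exclusion is necessary, since at $\chi=0$ a typical condensate oscillates forever.

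The results have limits. We obtain no equilibration time, and we have not estimated the constants. For equal tunnelling rates we cannot say whether a given nonzero algebraic value of $\chi/J$ is exceptional. We also cannot exclude that a particular initial state, such as one with exactly empty wells, has most of its weight on the discarded levels. A bound on the gap degeneracy of those levels would remove the need to average over initial states in that part of the argument. Finally, we do not determine $\bar\rho$ or claim that it is thermal. Its value is where the classical dynamics and the initial quantum statistics should be expected to enter.
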